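# Swapping cells: a short proof of the exchange theorem for symmetric strongly shifted ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini and Seceleanu proved that the toric ideal of a principal Borel symmetric strongly shifted ideal is generated by symmetric exchange relations, and that its toric ring is normal. We give a short elementary proof that uses no theorem on matroids or polymatroids. We draw exponent vectors as bar charts, swap cells between two charts, and let the cells fall. The same argument shows that the exchange relations form a Gröbner basis. Hence the toric ring is Koszul, which answers a question of Costantini and Seceleanu.

## 1. The theorem and earlier work

Let $K$ be a field and $R=K[x_1,\dots,x_n]$. For $u\in\mathbb N^n$ put $|u|=\sum_i u_i$. A *transfer* replaces $u$ by $u+e_i-e_j$, where $u_i<u_j$. A monomial ideal is *symmetric strongly shifted* if its set of exponent vectors is closed under permutations and transfers.

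Fix a partition $\lambda=(\lambda_1\le\dots\le\lambda_n)\in\mathbb N^n$ with $d=|\lambda|\ge1$. Let $I=I_\lambda$ be the smallest symmetric strongly shifted ideal containing $x^\lambda$. These are the ideals with exactly one partition Borel generator in [CS]. Let $B$ be the set of exponent vectors of the minimal generators of $I$.

The *toric ring* is $K[B]=K[x^u:u\in B]$. The *toric ideal* is the kernel of the map $K[T_u:u\in B]\to K[B]$, $T_u\mapsto x^u$. It contains the *symmetric exchange relations*
$$T_uT_v-T_{u-e_i+e_j}\,T_{v+e_i-e_j}\qquad(u_i>v_i,\ \ u_j<v_j,\ \text{ all four vectors in }B).\tag{E}$$

The *Rees algebra* $R[It]$ is presented by $R[T_u:u\in B]\to R[It]$, $T_u\mapsto x^ut$. For $u\in B$, let $j$ be the last index at which $u$ attains its maximum. The Rees algebra also has the relations
$$x_iT_u-x_jT_{u+e_i-e_j}\qquad(u_i\le u_j-2,\ \text{ or }\ u_i=u_j-1\text{ and }i<j).\tag{L}$$

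**Theorem.**

1. *The relations (E) generate the toric ideal. In fact they form a Gröbner basis, with squarefree initial ideal.*
2. *$K[B]$ and $R[It]$ are normal Cohen–Macaulay domains. They have rational singularities in characteristic zero and are $F$-rational in positive characteristic.*
3. *The relations (E) and (L) generate the defining ideal of $R[It]$. In fact they form a Gröbner basis.*

Parts 1 and 2 contain the main result, Theorem D, of [CS]. With part 3, the theorem also contains the longer versions of that result, [CS, Proposition 4.3 and Theorem 6.5]. An algebra with a quadratic Gröbner basis is Koszul (see [F]), so both rings are Koszul.

### Earlier work

The only proof of the full Theorem D that I know is that of [CS]. It factors $I$ into squarefree Veronese ideals and applies Nicklasson's theorem [N] on products of polymatroids with the strong exchange property. Nicklasson's proof is an induction on the number of factors, with several lemmas on rewriting matrices of monomials. It relies in turn on three results:

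- the symmetric exchange theorem for polymatroids [HH];
- the Herzog–Hibi theorem for a single factor [HH];
- the theorem that products of polymatroidal ideals are polymatroidal [CH].

For normality, [CS] uses a symmetrization theorem and De Negri's work on principal Borel ideals [D]. For the Rees equations it uses the linear resolutions of [B+].

There are several related results. Generation by symmetric exchanges holds for lattice path polymatroids [Sc] and strongly base orderable matroids [LM]. Gashi and Schedler [GS] prove normality and quadratic generation for a class of ample line bundles on toric varieties of Weyl chambers. For arbitrary matroids, Larson [La] has disproved White's conjecture that symmetric exchanges generate, and quadratic Gröbner bases need not exist [G1, G2].

### What is new

The proof below replaces the chain of results above by one operation on two finite sets and one explicit weight (Section 3). Normality comes from dealing cards (Section 4). The only results quoted in proving the theorem are the standard ones that pass from normality to the other ring properties in part 2. These are used in the same way in [CS].

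As far as I know, the Gröbner basis and Koszul statements are also new for general $\lambda$. In [CS], the toric ring is shown to be Koszul for special shapes and for large multiples of $\lambda$. The general case is Question 6.12 there, on which ongoing work of Lin and Shen is reported.

The method borrows three ideas. Balancing exponents by exchanges comes from Herzog and Hibi [HH]. Cyclic dealing is Sturmfels's sorting [St, Chapter 14]. Comparing sets by their counting functions is the usual technique for lattice path matroids, as in [Sc]. What makes these apply here is to order the *cells* of a bar chart row by row, rather than to order the variables.

## 2. Diagrams

For $w\in\mathbb N^n$ and $h\in\mathbb Z$, put
$$H_h(w)=\sum_i\min(w_i,h).$$
The first lemma is the classical description of majorization (see [MOA]). We include a proof for completeness.

**Lemma 1.** *We have $x^w\in I$ if and only if $H_h(w)\ge H_h(\lambda)$ for all $h$. The set $B$ consists of the solutions with $|w|=d$.*

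*Proof.* Each $H_h$ is symmetric, and does not decrease under a transfer or when an entry is raised. So the inequalities define a symmetric strongly shifted ideal containing $x^\lambda$, and hence containing $I$.

Conversely, let $w$ satisfy them. Among the finitely many $x^\mu\in I$ with $g(h):=H_h(w)-H_h(\mu)\ge0$ for all $h$, choose one with $g$ minimal in the pointwise order. Note that
$$g(h-1)-2g(h)+g(h+1)=\#\{i:\mu_i=h\}-\#\{i:w_i=h\}.$$
Suppose $g\ne0$, and take a maximal interval $a<h<b$ on which $g>0$, where $0\le a<b\le\infty$. By the formula, $\mu$ has an entry $a$, and an entry $b$ if $b$ is finite. Raise the first by one, and lower the second by one if $b$ is finite. This stays in $I$ and lowers $g$ by one exactly on the interval, a contradiction. So $g=0$, and $w$ is a permutation of $\mu$.

Finally, taking $h$ large gives $|w|\ge d$. If $|w|>d$, lowering a largest entry by one preserves the inequalities, since it changes $H_h(w)$ only where $H_h(w)=|w|$. ∎

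Arrange the positive integers, called *cells*, in $n$ columns. The bottom row is $1,\dots,n$, the next row is $n+1,\dots,2n$, and so on. The *diagram* $D(u)$ consists of the lowest $u_i$ cells of column $i$, for each $i$.

For a finite set $E$ of cells, let $f_E(s)$ be the number of its cells that are at most $s$. Write $f_u=f_{D(u)}$. Then $f_u(nh)=H_h(u)$, so
$$B=\{u\in\mathbb N^n:\ |u|=d,\ \ f_u(nh)\ge H_h(\lambda)\text{ for all }h\ge1\}.\tag{1}$$

Any finite set of cells becomes a diagram if we let its cells *fall* as far down their columns as they can. Falling does not decrease any value $f_E(s)$. If some cell actually moves, the sum of the cells strictly decreases.

## 3. The exchange relations

Let $u,v\in B$, and write
$$D(u)\setminus D(v)=\{p_1<\dots<p_m\},\qquad D(v)\setminus D(u)=\{q_1<\dots<q_m\}.$$
The $r$-th *swap* exchanges $p_r$ and $q_r$ between the two diagrams and then lets the cells fall. Its *interval* is the set of integers $s$ with $\min(p_r,q_r)\le s<\max(p_r,q_r)$.

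For example, $(2,1,0)$ and $(0,1,2)$ have diagrams $\{1,2,4\}$ and $\{2,3,6\}$. Exchanging $1$ and $3$ gives $\{2,3,4\}$ and $\{1,2,6\}$. Both fall to $\{1,2,3\}=D(1,1,1)$.

**Lemma 2.**

(i) *Before the cells fall, a swap moves one unit from the strictly larger of $f_u(s),f_v(s)$ to the smaller, for each $s$ in its interval. It changes no other values.*

(ii) *If $f_u(s)>f_v(s)$, then $p_r\le s<q_r$ for some $r$. The same holds with the roles of $u,p$ and $v,q$ reversed.*

(iii) *Every swap produces vectors $u',v'\in B$, and $T_uT_v-T_{u'}T_{v'}$ is a relation (E).*

*Proof.* We have
$$f_u(s)-f_v(s)=\#\{r:p_r\le s\}-\#\{r:q_r\le s\}.$$
This is positive exactly when $p_r\le s<q_r$ for some $r$. Together with the symmetric statement, this gives (i) and (ii).

By (i), both counting functions remain at least $\min(f_u,f_v)$, and falling can only increase them. So $u',v'\in B$ by (1). If $p_r$ is in column $i$ and $q_r$ is in column $j$, then $u_i>v_i$ and $u_j<v_j$, while $u'=u-e_i+e_j$ and $v'=v+e_i-e_j$. ∎

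For $u\in B$, all cells of $D(u)$ are at most $nd$. Define
$$\alpha(u)=\sum_{c\in D(u)}c,\qquad \beta(u)=\sum_{s=1}^{nd}f_u(s)^2,\qquad \omega(u)=\bigl(\alpha(u),\ \beta(u),\ -\alpha(u)^2\bigr).$$
We compare weights in $\mathbb Z^3$ lexicographically.

**Lemma 3.** *Let $u,v\in B$ with $\alpha(u)\le\alpha(v)$. If no swap lowers $\omega(u)+\omega(v)$, then*

(a) *$|u_i-v_i|\le1$ for all $i$;*

(b) *$0\le f_u(s)-f_v(s)\le1$ for all $s$.*

*Proof.* We use the three coordinates of $\omega$ in turn.

Exchanging two cells preserves the sum of all the cells, and falling lowers it. So no cell falls in any swap. If $|u_i-v_i|\ge2$, the top cell of the taller column would fall when swapped into the other diagram. This proves (a).

Since nothing falls, Lemma 2(i) shows that no swap raises $\beta(u)+\beta(v)$. It also shows that a swap lowers this sum if $|f_u(s)-f_v(s)|\ge2$ somewhere in its interval. By Lemma 2(ii), we get $|f_u-f_v|\le1$ everywhere.

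Finally, suppose $f_u(s)<f_v(s)$ for some $s$. Then $q_r<p_r$ for some $r$. That swap lowers $\alpha(u)$ and raises $\alpha(v)$ by the same positive amount. Since $\alpha(u)\le\alpha(v)$, it raises $\alpha(u)^2+\alpha(v)^2$. So it lowers the weight, a contradiction. ∎

**Proof of part 1.** Give $T_u$ the weight $\omega(u)$. Order monomials by total weight, breaking ties by any monomial order. This is a monomial order, because $\alpha(u)>0$.

Call $T_{u^1}\cdots T_{u^k}$ *reduced* if no swap between two of its factors lowers its weight. We claim that a reduced monomial is determined by its image $x^w$, where $w=u^1+\dots+u^k$. First, $k=|w|/d$. Number the factors so that $\alpha(u^1)\le\dots\le\alpha(u^k)$. We use the following fact twice:

> $k$ integers that differ pairwise by at most one are determined, up to order, by their sum.

By (a), $w_i$ determines the multiset $\{u^1_i,\dots,u^k_i\}$. So $w$ determines how many of the diagrams contain each cell, and hence determines $\sum_a f_{u^a}(s)$ for every $s$. By (b),
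$$f_{u^1}(s)\ge\dots\ge f_{u^k}(s)\ge f_{u^1}(s)-1.$$
So $w$ determines every $f_{u^a}(s)$, and hence every $u^a$. This proves the claim.

Now divide any element of the toric ideal by the relations of the weight-lowering swaps. The remainder lies in the toric ideal and is a linear combination of reduced monomials. These have distinct images, so the remainder is zero. Thus these relations, which are among the relations (E), form a Gröbner basis. Their leading terms $T_uT_v$ are squarefree, since a swap requires $u\ne v$. ∎

## 4. Normality

Fix $k\ge1$. The *deck* of $w\in\mathbb N^n$ is formed by placing $w_i$ cards in column $i$, from the bottom up, with $k$ cards on each cell. The top occupied cell of a column may get fewer. The first $h$ rows then hold $H_{kh}(w)$ cards. We order the cards by increasing cell.

**Lemma 4.** *We have $x^w\in I^k$ if and only if $H_{kh}(w)\ge kH_h(\lambda)$ for all $h\ge1$.*

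*Proof.* If $w\ge u^1+\dots+u^k$ with all $u^a\in B$, then $\min(w_i,kh)\ge\sum_a\min(u^a_i,h)$. Summing over $i$ gives the inequalities.

Conversely, assume the inequalities. Taking $h$ large shows that the deck has at least $kd$ cards. Deal the first $kd$ cyclically to $k$ players. A cell holds at most $k$ cards, so each player receives $d$ distinct cells. At least $H_h(\lambda)$ of them lie in the first $h$ rows, because the first $kH_h(\lambda)$ cards do. By (1), each hand falls to the diagram of some $u^a\in B$. Cards stay in their columns, so $\sum_a u^a\le w$. ∎

**Proof of part 2.** The ring $R[It]$ is the ring of the affine semigroup
$$\{(w,k)\in\mathbb N^{n+1}:x^w\in I^k\},$$
and $K[B]$ is the ring of its subsemigroup defined by $|w|=kd$. For $N\ge1$ we have $H_{Nkh}(Nw)=NH_{kh}(w)$. So by Lemma 4, if $(Nw,Nk)$ lies in either semigroup, then so does $(w,k)$; the case $k=0$ is trivial. Both semigroups are therefore saturated in $\mathbb Z^{n+1}$, and both rings are normal domains.

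The rest is standard. A normal ring generated over $K$ by finitely many monomials of a polynomial ring is Cohen–Macaulay, and is isomorphic to a direct summand of a polynomial ring [Ho]. Such a direct summand has rational singularities in characteristic zero [Bo]. In positive characteristic it is $F$-regular, hence $F$-rational [HoHu]. ∎

This completes the proof of Theorem D of [CS].

## 5. The equations of the Rees algebra

**Proof of part 3.** The condition in (L) says exactly that the first empty cell of column $i$ precedes the last cell of $D(u)$. The relation moves that last cell to the empty one, so it lowers $\alpha$. Give each $x_i$ weight zero and order monomials as before. Then $x_iT_u$ is the leading term of (L).

Consider a monomial $x^yT_{u^1}\cdots T_{u^k}$ whose $T$-part is reduced and which is divisible by no leading term of (L). As in part 1, it suffices to show that this monomial is determined by its image $x^wt^k$. We may assume $k\ge1$.

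Put $z=\sum_a u^a=w-y$. By Lemma 3(a), the $k$ diagrams together form the deck of $z$. We claim that this deck consists of the first $kd$ cards of the deck of $w$.

If not, there are cells $c<c'$ such that $c$ holds more cards for $w$ than for $z$, and $c'$ lies in some $D(u^b)$. Then $c$ is missing from some $D(u^a)$, and $y_i>0$ for the column $i$ of $c$. Since no relation (L) applies, any of our diagrams that misses $c$ has no cell after $c$. Hence $D(u^a)$ has no cell $\ge c$, whereas $D(u^b)$ contains both $c$ and $c'$. Thus
$$f_{u^a}(c-1)=d,\qquad f_{u^b}(c-1)\le d-2,$$
contradicting Lemma 3(b).

So $(w,k)$ determines $z$ and $y$. By the proof of part 1, $z$ determines the $T$-part. ∎

## 6. The other headline results of [CS]

This section is not needed above. It shows that Theorems A, B and C of [CS] also follow quickly from Lemmas 1 and 2.

**Theorem B.** *$I_\lambda=\bigcap_{\emptyset\ne S\subseteq\{1,\dots,n\}}(x_i:i\in S)^{\lambda_1+\dots+\lambda_{|S|}}$.*

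*Proof.* Let $a_j(w)$ be the sum of the $j$ smallest entries of $w$. Then
$$H_h(w)=\min_{0\le j\le n}\bigl(a_j(w)+(n-j)h\bigr),\qquad a_j(w)=\max_h\bigl(H_h(w)-(n-j)h\bigr).$$
So the inequalities of Lemma 1 are equivalent to $a_j(w)\ge a_j(\lambda)$ for all $j$. ∎

**Theorem A.** *The symmetric strongly shifted ideals are exactly the ideals $\bigcap_{\sigma\in\mathfrak S_n}\sigma(J)$ with $J$ strongly stable. The Borel generators of the smallest such $J$ are the partition Borel generators.*

*Proof.* Let $J_\lambda$ be the smallest strongly stable ideal containing $x^\lambda$. Write monomials as words with weakly increasing indices. Then $x^w\in J_\lambda$ if and only if, for each $r\le d$, the word $x^w$ has an $r$-th letter whose index is at most that of the $r$-th letter of $x^\lambda$. Equivalently, $w_1+\dots+w_j\ge\lambda_1+\dots+\lambda_j$ for all $j$. By Theorem B, $I_\lambda\subseteq J_\lambda$, and the two ideals contain the same monomials $x^\mu$ with $\mu$ a partition.

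If $J$ is strongly stable, it follows that $\bigcap_\sigma\sigma(J)=\sum I_\lambda$, summed over the partitions with $x^\lambda\in J$. This ideal is symmetric strongly shifted.

Conversely, write a symmetric strongly shifted ideal as an irredundant sum $\sum_{\lambda\in\Lambda}I_\lambda$. Then $J=\sum_{\lambda\in\Lambda}J_\lambda$ contains it and has the same partitions, so it equals $\bigcap_\sigma\sigma(J)$. Any other choice of $J$ contains these $J_\lambda$. The second sum is also irredundant, since $x^\mu\in J_\lambda$ implies $x^\mu\in I_\lambda$ for $\mu\in\Lambda$. ∎

**Theorem C.** *A nonzero proper monomial ideal $J$ is symmetric and polymatroidal if and only if $J=I_\lambda$ for some $\lambda$.*

*Proof.* If $u,v\in B$ and $u_i>v_i$, then some $p_r$ lies in column $i$. Lemma 2(iii) then gives the exchange property for $I_\lambda$.

For the converse we follow [CS]. Let $C$ be the set of exponents of the minimal generators of $J$. Applying the exchange property to $u\in C$ and a transposition of $u$ shows that $C$ is closed under transfers. So is the exponent set of $J$: if $w=u+y$ with $y\in\mathbb N^n$ and $w_i<w_j$, then $u_i<u_j$ or $y_j>0$. The lexicographically least $\lambda\in C$ is a partition, so $I_\lambda\subseteq J$.

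Suppose $\mu\in C$ is lexicographically least with $x^\mu\notin I_\lambda$. By symmetry, $\mu$ is a partition. At the first index $i$ where $\mu$ and $\lambda$ differ, we have $\mu_i>\lambda_i$. The exchange property gives $j>i$ with $\mu'=\mu-e_i+e_j\in C$. By minimality, $x^{\mu'}\in I_\lambda$. But $\mu$ is a transfer of $\mu'$, a contradiction. ∎
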